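\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Ical}{\mathcal I}
\newcommand{\per}{\mathrm{Per}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}

\title{A short proof of stripe formation on periodic boxes of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a generalized antiferromagnetic functional on $\R^d$ in which the $1$-perimeter competes with a repulsive power law interaction of exponent $p\geq d+2$. Daneri and Runa \cite{DR25} proved that, slightly below the critical coupling, its minimizers on every sufficiently large periodic box are periodic stripes. We give a short and self-contained proof of their theorem, which treats all box sizes at once. To each coordinate direction we attach the set of points near which the configuration oscillates in that direction. We show that a direction can gain energy only in proportion to the volume of its set, and that overlaps between these sets cost more than they gain.
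\end{abstract}

\section{Introduction}

Let $d\geq1$, $p\geq d+2$, $\beta=p-d-1$ and $\tau,L>0$, and write $Q_L=[0,L)^d$. On $Q_L$-periodic sets $E\subset\R^d$ of locally finite perimeter we study the functional
\begin{equation}\label{eq:F}
\Fcal_{\tau,L}(E)=\frac1{L^d}\Big((J_\tau-1)\per_1(E,Q_L)-\int_{\R^d}K_\tau(\zeta)\int_{Q_L}|\chi_E(x+\zeta)-\chi_E(x)|\dd x\dd\zeta\Big),
\end{equation}
where $\per_1(E,Q_L)=\int_{\partial E\cap Q_L}\|\nu^E\|_1\dd\mathcal H^{d-1}$, $\|z\|_1=\sum_i|z_i|$, and
\[
K_\tau(\zeta)=\frac{1}{(\|\zeta\|_1+\tau^{1/\beta})^{p}},\qquad J_\tau=\int_{\R^d}|\zeta_1|K_\tau(\zeta)\dd\zeta .
\]
This is the functional of \cite{DR19,DR25}, with its two surface terms collected into one. It comes from the model with kernel $K_1$ and surface tension $J_1-\tau$, where $J_1$ is the critical value above which minimizers are trivial (that is, $\emptyset$ or $\R^d$). Lengths and energies are rescaled so that the best stripes have width and energy of order one.

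We call \emph{stripes of width $h$} any set which, up to null sets, translations and permutations of the coordinates, equals
\[
E_h=\bigcup_{k\in\Z}[2kh,(2k+1)h)\times\R^{d-1}.
\]
Such a set has period $2h$ and density $1/2$, and it is $Q_L$-periodic when $L/h\in2\N$. We put
\[
e_\tau(h)=\Fcal_{\tau,2h}(E_h),\qquad e_{\infty,\tau}=\inf_{h>0}e_\tau(h),\qquad
e_{L,\tau}=\inf\big(\{0\}\cup\{e_\tau(h):L/h\in2\N\}\big).
\]
The value $0$ is the energy of the trivial sets.

Daneri and Runa showed in \cite{DR19} that minimizers are stripes for $\tau$ below a threshold independent of $L$, provided that $L$ is an even multiple of the width $h^*_\tau$ minimizing $e_\tau$. They later removed this arithmetic condition.

\begin{theorem}[\cite{DR25}]\label{thm:DR}
Let $d\geq1$ and $p\geq d+2$. There are $\bar\tau,\bar L>0$ such that, if $0<\tau<\bar\tau$ and $L>2\bar L$, every minimizer of $\Fcal_{\tau,L}$ consists of stripes, whose width $h_{\tau,L}$ is optimal among those compatible with the box.
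\end{theorem}

We give an elementary proof of this result, in the following form.

\begin{theorem}\label{thm:main}
Let $d\geq1$ and $p\geq d+2$. There are $\bar\tau,\bar L>0$, depending only on $d$ and $p$, such that for all $0<\tau<\bar\tau$ and all $L>0$ one has $\min\Fcal_{\tau,L}=e_{L,\tau}$. The minimizers are exactly the stripes of width $h$ with $L/h\in2\N$ and $e_\tau(h)=e_{L,\tau}$, together with the trivial sets if $e_{L,\tau}=0$. Moreover, $e_{L,\tau}<0$ whenever $L>2\bar L$.
\end{theorem}

The proof in \cite{DR25} localizes the energy on mesoscopic cubes and partitions the box according to the local orientation of $E$. It relies on the local rigidity and local stability results of \cite{DR19}, the first of which is obtained by compactness, and on a second order analysis of $e_\tau$ near $h^*_\tau$. None of these steps is needed here. The only result we quote is the slicing formula for the perimeter.

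As in \cite{GR19}, we write $L^d\Fcal_{\tau,L}(E)$ as the energy of the one-dimensional slices of $E$ plus a cross term $\Ical(E)\geq0$. For two lengths $\eta<R$ depending only on $d$ and $p$, we then introduce the \emph{oscillation sets}
\begin{equation}\label{eq:Gi}
G_i=\Big\{x\in Q_L:\ \int_0^R|\chi_E(x+se_i)-\chi_E(x)|\dd s\geq\eta\Big\},\qquad i=1,\dots,d.
\end{equation}
The proof consists of two estimates on these sets, both valid for every $E$:
\begin{itemize}
\item the slices in direction $e_i$ have total energy at least $e_{L,\tau}|G_i|$, with no error term (Lemma~\ref{lem:slice});
\item for $i\neq j$ one has $|G_i\cap G_j|\leq o(1)\,\Ical(E)$ as $\tau\to0$, uniformly in $L$ and $E$ (Lemma~\ref{lem:overlap}).
\end{itemize}
Since $\sum_i|G_i|\leq L^d+\sum_{i<j}|G_i\cap G_j|$, for small $\tau$ they give
\begin{equation}\label{eq:key}
\Fcal_{\tau,L}(E)\geq e_{L,\tau}+\frac{\Ical(E)}{2L^d}.
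\end{equation}
The theorem follows because $\Ical$ vanishes only on one-dimensional sets.

\subsection{Scientific context}

In one dimension, periodicity of minimizers for competing interactions has been obtained by convexity \cite{Mul93,CO05} and by reflection positivity \cite{GLL06,GLL09}. In higher dimensions, Giuliani and Seiringer \cite{GS16} found striped ground states in a lattice version of \eqref{eq:F} with $p>2d$. For the same exponents, Goldman and Runa \cite{GR19} showed that in the continuum minimizers converge to stripes as $\tau\to0$. The method of \cite{DR19} has been adapted to Yukawa kernels \cite{DR20}, to diffuse interfaces \cite{DKR22} and to exponents slightly below $d+2$ \cite{Ker21}. Isotropic energies with $p\geq d+3$ are treated in \cite{DR24}.

Recently Reggiani proved the minimality of lamellae for the isotropic Ohta--Kawasaki and Yukawa energies, by comparison kernels \cite{Reg26a} and by calibration \cite{Reg26b}. Those results concern other functionals and require the box to be compatible with the optimal width. To our knowledge, \cite{DR25} contains the only previous proof of Theorem~\ref{thm:DR}.

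Several of our ingredients are borrowed. The splitting \eqref{eq:split} and the penalization of short intervals go back to \cite{GR19}. Lemma~\ref{lem:chess} is the known chessboard estimate \cite{GLL06,GLL09,GR19}. For completeness we prove it, by the standard device of inserting Dirichlet conditions. The representation \eqref{eq:laplace} of the kernel, and the view of the cross term as a corner energy, appear in \cite{GLL11}. The idea that such a term controls mixed second differences is due to Goldman and Merlet \cite{GM21}. The comparison of scales in Lemma~\ref{lem:overlap} is a quantitative relative of their rigidity theorem and of the criterion for constant functions in \cite{Bre02}, which is used in \cite{DR19}. Finally, the principle that one defect outweighs the incommensurability of a whole slice is present in \cite{DR25}. Our contribution is to introduce the sets \eqref{eq:Gi} and to reduce the theorem to the two estimates above.

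\section{Notation and preliminary results}

We write $\N=\{1,2,\dots\}$, and we denote by $e_1,\dots,e_d$ the canonical basis, by $|A|$ the Lebesgue measure of $A$, and by $\partial E$ and $\nu^E$ the reduced boundary and the outer normal of $E$. Throughout, $E\subset\R^d$ is $Q_L$-periodic, $F\subset\R$ is $L$-periodic, and both have locally finite perimeter.

For $x_i^\perp$ orthogonal to $e_i$, identified with a point of $\R^{d-1}$, let $E_{x_i^\perp}=\{s\in\R:x_i^\perp+se_i\in E\}$. The slicing formula \cite[Section 3.11]{AFP00} states that almost every slice has locally finite perimeter and that
\begin{equation}\label{eq:slicing}
\per_1(E,Q_L)=\sum_{i=1}^d\int_{[0,L)^{d-1}}\#\big(\partial E_{x_i^\perp}\cap[0,L)\big)\dd x_i^\perp .
\end{equation}

Let $\Delta_\zeta u(x)=u(x+\zeta)-u(x)$ and $g(\zeta)=\int_{Q_L}|\Delta_\zeta\chi_E|\dd x$. By the triangle inequality and periodicity, $g$ is subadditive. Hence
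\[
\Ical(E):=\int_{\R^d}K_\tau(\zeta)\Big(\sum_{i=1}^dg(\zeta_ie_i)-g(\zeta)\Big)\dd\zeta\geq0 .
\]
With $\widehat K_\tau(s)=\int_{\R^{d-1}}K_\tau(s,\xi)\dd\xi$, the energy of one period of $F\subset\R$ is
\[
\Ecal(F):=(J_\tau-1)\,\#\big(\partial F\cap[0,L)\big)-\int_\R\widehat K_\tau(s)\int_0^L|\Delta_s\chi_F|\dd x\dd s .
\]
By \eqref{eq:slicing} and Fubini's theorem,
\begin{equation}\label{eq:split}
L^d\Fcal_{\tau,L}(E)=\sum_{i=1}^d\int_{[0,L)^{d-1}}\Ecal(E_{x_i^\perp})\dd x_i^\perp+\Ical(E).
\end{equation}
We call $E$ \emph{one-dimensional} if, up to a null set, $E=\{x:x_i\in F\}$ for some $i$ and $F$. In this case $\Ical(E)=0$ and $\Fcal_{\tau,L}(E)=\Ecal(F)/L$.

Finally, the formula $r^{-p}=\Gamma(p)^{-1}\int_0^\infty\lambda^{p-1}\ee^{-\lambda r}\dd\lambda$ gives
\begin{equation}\label{eq:laplace}
K_\tau(\zeta)=2^{-d}\int_0^\infty\lambda^{d+1}\ee^{-\lambda\|\zeta\|_1}\dd\mu_\tau(\lambda),\qquad
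\dd\mu_\tau(\lambda):=\frac{2^d}{\Gamma(p)}\lambda^{\beta-1}\ee^{-\lambda\tau^{1/\beta}}\dd\lambda .
\end{equation}
Integrating in $\zeta$, we find
\begin{equation}\label{eq:laplace1}
\widehat K_\tau(s)=\int_0^\infty\frac{\lambda^2}2\ee^{-\lambda|s|}\dd\mu_\tau(\lambda),\qquad J_\tau=\int_0^\infty\dd\mu_\tau(\lambda).
\end{equation}

\section{The one-dimensional problem}

The boundary of a nontrivial $F\subset\R$ cuts the line into consecutive intervals $I_k$, $k\in\Z$, lying alternately in $F$ and in its complement. We denote their lengths by $h_k$ and their number per period by $n$. Thus $n\in2\N$, $h_{k+n}=h_k$ and $h_1+\dots+h_n=L$. Define
\[
\phi_\tau(h)=-1+\int_0^\infty\Big(1-\tanh\frac{\lambda h}2\Big)\dd\mu_\tau(\lambda),\qquad h>0 .
\]
The function $\phi_\tau$ is decreasing, strictly convex and greater than $-1$.

\begin{lemma}[Chessboard estimate]\label{lem:chess}
For every nontrivial $F$ one has $\Ecal(F)\geq\sum_{k=1}^n\phi_\tau(h_k)$, with equality if all the $h_k$ are equal. In particular, $\Fcal_{\tau,L}(E_h)=e_\tau(h)=\phi_\tau(h)/h$ whenever $L/h\in2\N$.
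\end{lemma}

\begin{proof}
Fix $\lambda>0$ and let $\sigma=2\chi_F-1$. The function $w=\frac\lambda2\ee^{-\lambda|\cdot|}*\sigma$ is the unique $L$-periodic weak solution of $w-\lambda^{-2}w''=\sigma$. Let $v$ solve the same equation in each $I_k$, with zero boundary values. If $m_k$ is the midpoint of $I_k$, then
\[
v(x)=\sigma(x)\Big(1-\frac{\cosh(\lambda(x-m_k))}{\cosh(\lambda h_k/2)}\Big),\qquad x\in I_k ,
\]
so $v$ is Lipschitz and $L$-periodic. Put $B(f_1,f_2)=\int_0^L(f_1f_2+\lambda^{-2}f_1'f_2')$. Integration by parts gives $B(w,w)=\int_0^L\sigma w$ and $B(w,v)=B(v,v)=\int_0^L\sigma v$. Hence the inequality $B(w-v,w-v)\geq0$ reads
\[
\int_0^L\sigma w\geq\int_0^L\sigma v=L-\frac2\lambda\sum_{k=1}^n\tanh\frac{\lambda h_k}2 .
\]
Since $2|\Delta_s\chi_F(x)|=1-\sigma(x)\sigma(x+s)$, we obtain
\[
\int_\R\frac{\lambda^2}2\ee^{-\lambda|s|}\int_0^L|\Delta_s\chi_F|\dd x\dd s=\frac\lambda2\Big(L-\int_0^L\sigma w\Big)\leq\sum_{k=1}^n\tanh\frac{\lambda h_k}2 .
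\]
By \eqref{eq:laplace1}, integration against $\mu_\tau$ gives the claimed inequality. If all the $h_k$ are equal, then $v$ is $C^1$ across $\partial F$. Thus $v=w$, and equality holds.
\end{proof}

\begin{corollary}\label{cor:1d}
For every $F$ one has $\Ecal(F)\geq Le_{L,\tau}$. Equality holds if and only if either $F$ is trivial and $e_{L,\tau}=0$, or all the $h_k$ equal one number $h$ with $e_\tau(h)=e_{L,\tau}$.
\end{corollary}

\begin{proof}
Trivial sets have zero energy. For the others, Lemma~\ref{lem:chess} and Jensen's inequality give
\[
\Ecal(F)\geq\sum_{k=1}^n\phi_\tau(h_k)\geq n\phi_\tau(L/n)=Le_\tau(L/n)\geq Le_{L,\tau}.
\]
If all the $h_k$ are equal, the first two inequalities are equalities. Otherwise the second one is strict.
\end{proof}

We now fix the lengths appearing in \eqref{eq:Gi}. By monotone convergence, as $\tau\downarrow0$,
\[
\phi_\tau(h)\uparrow\phi_0(h):=-1+c_0h^{-\beta},\qquad c_0=\frac{2^d}{\Gamma(p)}\int_0^\infty\Big(1-\tanh\frac\lambda2\Big)\lambda^{\beta-1}\dd\lambda\in(0,\infty).
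\]
Define $\eta$, $\ell$ and $R$ by
\begin{equation}\label{eq:lengths}
\phi_0(\eta)=4,\qquad\phi_0(\ell/6)=-\tfrac12,\qquad R=\ell+\eta,
\end{equation}
and choose $\tau_0>0$ with $\phi_{\tau_0}(\eta)\geq3$. By monotonicity,
\begin{equation}\label{eq:short}
\phi_\tau(h)\geq3\qquad\text{for }0<h\leq\eta\text{ and }0<\tau<\tau_0 .
\end{equation}

\begin{lemma}\label{lem:eL}
Let $0<\tau<\tau_0$ and $L>0$. The infimum defining $e_{L,\tau}$ is attained, and
\[
-\frac1\eta\leq e_{\infty,\tau}\leq-\frac3\ell,\qquad e_{\infty,\tau}\leq e_{L,\tau}\leq e_{\infty,\tau}+\frac2L .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:short}, $e_\tau(h)>0$ for $h\leq\eta$, so only finitely many widths matter in the definition of $e_{L,\tau}$. For $h>\eta$ we have $e_\tau(h)>-1/h>-1/\eta$. Moreover, $e_\tau(\ell/6)\leq6\phi_0(\ell/6)/\ell=-3/\ell$. This proves the bounds on $e_{\infty,\tau}$, and then $e_{\infty,\tau}\leq e_{L,\tau}$ is clear.

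Given $h>0$, let $n\geq0$ be the even integer with $0\leq L/h-n<2$. Then $Le_{L,\tau}\leq n\phi_\tau(h)$. For $n=0$ this is obvious, and for $n>0$ it follows from $\phi_\tau(L/n)\leq\phi_\tau(h)$. Since $\phi_\tau>-1$,
\[
Le_{L,\tau}\leq Le_\tau(h)-(L/h-n)\phi_\tau(h)\leq Le_\tau(h)+2 .
\]
It remains to take the infimum over $h$.
\end{proof}

\section{Preliminary lemmas}

This section contains the two estimates announced in the introduction. The first one sharpens the bound of Corollary~\ref{cor:1d}, replacing $L$ by the measure of
\[
G(F)=\Big\{x\in[0,L):\ \int_0^R|\Delta_s\chi_F(x)|\dd s\geq\eta\Big\}.
\]
The reason is that $G(F)$ has full measure unless some interval is very short or very long, and one such interval pays for the error $2/L$ in Lemma~\ref{lem:eL} over the whole period.

\begin{lemma}[Energy of a slice]\label{lem:slice}
Let $0<\tau<\tau_0$ and $L>0$. Then $\Ecal(F)\geq e_{L,\tau}|G(F)|$ for every $F$.
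\end{lemma}

\begin{proof}
If $F$ is trivial, both sides vanish. Otherwise, call $I_k$ \emph{short} if $h_k<\eta$ and \emph{long} if $h_k>\ell$. Let $b_k=1$ if $I_k$ is short and $b_k=0$ if it is not, and put
\[
\gamma_k=(1-b_{k+1})\min\{h_k,\ell\},\qquad\gamma=\sum_{k=1}^n\gamma_k\leq L .
\]
Suppose that $I_{k+1}$ is not short and that $x\in I_k$ lies within distance $\ell$ of $I_{k+1}$. Then $(x,x+R)$ contains a piece of $I_{k+1}$ of length $\eta$, so $x\in G(F)$ modulo $L$. Hence $|G(F)|\geq\gamma$. As $e_{L,\tau}\leq0$, it suffices to prove that $\Ecal(F)\geq e_{L,\tau}\gamma$.

If no interval is short or long, then $\gamma=L$ and this is Corollary~\ref{cor:1d}. Assume therefore that some interval is short or long, and consider
\[
T_k=\phi_\tau(h_k)-e_{\infty,\tau}\gamma_k+b_{k+1}-b_k .
\]
Using \eqref{eq:short} and $e_{\infty,\tau}\leq-3/\ell$, we see that:
\begin{enumerate}[(a)]
\item if $I_k$ is short, then $T_k\geq3-1=2$;
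\item if $I_k$ is not short and $I_{k+1}$ is short, then $T_k=\phi_\tau(h_k)+1\geq0$;
\item if neither is short and $h_k\leq\ell$, then $T_k=h_k\big(e_\tau(h_k)-e_{\infty,\tau}\big)\geq0$;
\item if neither is short and $h_k>\ell$, then $T_k\geq-1-e_{\infty,\tau}\ell\geq2$.
\end{enumerate}
If some interval is short, case (a) occurs. If none is, case (d) occurs. Thus $\sum_{k=1}^nT_k\geq2$. The terms $b_{k+1}-b_k$ sum to zero, so Lemmas~\ref{lem:chess} and~\ref{lem:eL} yield
\[
\Ecal(F)\geq e_{\infty,\tau}\gamma+2\geq\Big(e_{\infty,\tau}+\frac2L\Big)\gamma\geq e_{L,\tau}\gamma .\qedhere
\]
\end{proof}

The second estimate passes through the mixed differences
\[
N_{ij}(s,t)=\int_{Q_L}|\Delta_{se_i}\Delta_{te_j}\chi_E|\dd x,\qquad i\neq j,\quad s,t\in\R .
\]

\begin{lemma}\label{lem:mixed}
For $i\neq j$, $s,t\in\R$ and $m\in\N$ one has
\begin{enumerate}[(i)]
\item $\int_{Q_L}|\Delta_{se_i}\chi_E|\,|\Delta_{te_j}\chi_E|\dd x\leq N_{ij}(s,t)$;
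\item $N_{ij}(ms,mt)\leq m^2N_{ij}(s,t)$;
\item $\int_{\R^d}K_\tau(\zeta)N_{ij}(\zeta_i,\zeta_j)\dd\zeta\leq2\,\Ical(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y=se_i$ and $z=te_j$. Let $A,B,C,D\in\{0,1\}$ be the values of $\chi_E$ at $x$, $x+y$, $x+z$, $x+y+z$, so that $\Delta_y\Delta_z\chi_E(x)=A-B-C+D$.

(i) If $|B-A|\,|C-A|=1$, then $B=C=1-A$, and $A-B-C+D=3A+D-2$ is a nonzero integer.

(ii) By telescoping, $\Delta_{my}\Delta_{mz}\chi_E$ is a sum of $m^2$ translates of $\Delta_y\Delta_z\chi_E$.

(iii) The integer $|A-B-C+D|$ is at most its square, which equals
\[
(A-B)^2+(C-D)^2+(A-C)^2+(B-D)^2-(A-D)^2-(B-C)^2 .
\]
Integrating in $x$ and using periodicity, we get
\[
N_{ij}(s,t)\leq2g(y)+2g(z)-g(y+z)-g(y-z).
\]
Take $(s,t)=(\zeta_i,\zeta_j)$ and integrate against $K_\tau$. Since $K_\tau$ is even in $\zeta_j$, the last two terms have the same integral. We conclude by the subadditivity of $g$, which gives
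\[
g(\zeta_ie_i)+g(\zeta_je_j)-g(\zeta_ie_i+\zeta_je_j)\leq\sum_{k=1}^dg(\zeta_ke_k)-g(\zeta).\qedhere
\]
\end{proof}

By (i), an overlap of $G_i$ and $G_j$ produces mixed differences at scale $R$. By (ii) these persist at all smaller scales, and by (iii) every scale contributes to $\Ical(E)$.

\begin{lemma}[Cost of an overlap]\label{lem:overlap}
Let $M_\tau=\int_{1/R}^\infty\lambda^{-1}\dd\mu_\tau(\lambda)$. For all $\tau,L>0$, every $E$ and all $i\neq j$,
\[
|G_i\cap G_j|\leq\frac{C_0}{M_\tau}\,\Ical(E),\qquad\text{where }C_0=\frac{2\cdot6^d(2R)^4}{\eta^2}.
\]
\end{lemma}

\begin{proof}
Let $\Phi(r)=\int_0^r\int_0^rN_{ij}(s,t)\dd s\dd t$. By \eqref{eq:Gi} and Lemma~\ref{lem:mixed}(i),
\[
\eta^2|G_i\cap G_j|\leq\int_{Q_L}\Big(\int_0^R|\Delta_{se_i}\chi_E|\dd s\Big)\Big(\int_0^R|\Delta_{te_j}\chi_E|\dd t\Big)\dd x\leq\Phi(R).
\]
For $\lambda\geq1/R$ let $m=\lceil R\lambda\rceil\leq2R\lambda$. By a change of variables and Lemma~\ref{lem:mixed}(ii),
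\[
\Phi(R)\leq\Phi(m/\lambda)\leq m^4\Phi(1/\lambda)\leq(2R\lambda)^4\Phi(1/\lambda).
\]
Now insert \eqref{eq:laplace} into Lemma~\ref{lem:mixed}(iii), keeping only $\lambda\geq1/R$ and $\zeta\in[0,1/\lambda]^d$. There $\ee^{-\lambda\|\zeta\|_1}\geq3^{-d}$, and so
\[
2\,\Ical(E)\geq6^{-d}\int_{1/R}^\infty\lambda^{d+1}\,\lambda^{2-d}\,\Phi(1/\lambda)\dd\mu_\tau(\lambda)\geq\frac{M_\tau\,\Phi(R)}{6^d(2R)^4}\geq\frac{M_\tau\,\eta^2|G_i\cap G_j|}{6^d(2R)^4}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Choice of the parameters}

The constants $\eta,\ell,R,\tau_0$ and $C_0$ depend only on $d$ and $p$. Since $\beta\geq1$, monotone convergence gives
\[
M_\tau=\frac{2^d}{\Gamma(p)}\int_{1/R}^\infty\lambda^{\beta-2}\ee^{-\lambda\tau^{1/\beta}}\dd\lambda\ \longrightarrow\ +\infty\qquad\text{as }\tau\downarrow0 .
\]
We set $\bar L=\ell/3$ and choose $\bar\tau\in(0,\tau_0]$ such that
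\begin{equation}\label{eq:taubar}
M_\tau\geq\frac{d^2C_0}{\eta}\qquad\text{for all }0<\tau<\bar\tau .
\end{equation}

\subsection{Conclusion of the proof}

Let $0<\tau<\bar\tau$ and $L>0$.

\medskip\noindent\textbf{Step 1.} We prove \eqref{eq:key}. The slices of $G_i$ in direction $e_i$ are the sets $G(E_{x_i^\perp})$. Hence \eqref{eq:split} and Lemma~\ref{lem:slice} give
\[
L^d\Fcal_{\tau,L}(E)\geq e_{L,\tau}\sum_{i=1}^d|G_i|+\Ical(E).
\]
Every integer $k\geq0$ satisfies $k\leq1+\binom k2$. We apply this to $k=\sum_i\chi_{G_i}(x)$ and integrate over $Q_L$. By Lemma~\ref{lem:overlap} and \eqref{eq:taubar},
\[
\sum_{i=1}^d|G_i|\leq L^d+\sum_{i<j}|G_i\cap G_j|\leq L^d+\frac\eta2\,\Ical(E).
\]
Since $-1/\eta\leq e_{L,\tau}\leq0$, the two displayed inequalities imply \eqref{eq:key}.

By Lemmas~\ref{lem:chess} and~\ref{lem:eL}, the value $e_{L,\tau}$ is attained by stripes or by a trivial set. Thus $\min\Fcal_{\tau,L}=e_{L,\tau}$, and every minimizer satisfies $\Ical(E)=0$.

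\medskip\noindent\textbf{Step 2.} We show that $\Ical(E)=0$ forces $E$ to be one-dimensional. There is nothing to prove if $d=1$. Otherwise, the functions $N_{ij}$ are continuous, by the continuity of translations in $L^1$, so they vanish identically by Lemma~\ref{lem:mixed}(iii). Therefore $\Delta_{se_i}\chi_E$ is invariant under translations along every $e_j$ with $j\neq i$, and it agrees almost everywhere with a function of $x_i$ alone. Fubini's theorem and Lemma~\ref{lem:mixed}(i) now give
\[
g(se_i)\,g(te_j)=L^d\int_{Q_L}|\Delta_{se_i}\chi_E|\,|\Delta_{te_j}\chi_E|\dd x=0\qquad\text{for all }s,t\in\R\text{ and }i\neq j .
\]
Hence $s\mapsto g(se_i)$ vanishes identically for all indices $i$ but at most one. This means that $\chi_E$ depends on at most one coordinate.

\medskip\noindent\textbf{Step 3.} By the first two steps, the minimizers are exactly the sets $\{x:x_i\in F\}$ with $\Ecal(F)=Le_{L,\tau}$. By Corollary~\ref{cor:1d}, these are the sets listed in the theorem. Finally, if $L>2\bar L=2\ell/3$, Lemma~\ref{lem:eL} gives $e_{L,\tau}\leq-3/\ell+2/L<0$, so the trivial sets are not minimizers. This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:DR}.\qed

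\begin{remark}
The assumption $p\geq d+2$ was used only to obtain \eqref{eq:taubar}. Everything else holds for $p>d+1$, and $\eta$, $R$, $C_0$ are continuous in $p$ on that range. For $0<\beta<1$ one has
\[
\lim_{\tau\downarrow0}M_\tau=\frac{2^dR^{1-\beta}}{\Gamma(p)(1-\beta)},
\]
which tends to $+\infty$ as $p\uparrow d+2$. Hence there is $\alpha_d>0$ such that Theorem~\ref{thm:main} holds for every $p>d+2-\alpha_d$. When $L$ is an even multiple of $h^*_\tau$, an extension of this kind is due to Kerschbaum \cite{Ker21}.
\end{remark}

\end{document}
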